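\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}
\begin{document}

\title[Brjuno walls]{Brjuno walls and geometrically bounded symplectic manifolds without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that geometric boundedness implies neither affine completeness nor convexity. The part of $T^*\bT^n$ whose momenta lie in a half-space has an invariant compatible metric of bounded geometry if and only if the bounding hyperplane satisfies the Brjuno condition. For arbitrary metrics we find a homological obstruction. In dimension four it classifies the intermittently bounded torus-invariant open subsets. As an application we construct on $\bR^{2n}$, for each $n\geq3$, continuum many symplectic forms of geometrically finite type in which some compact set is enclosed by no hypersurface of contact type.
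\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer theory on an open symplectic manifold needs some control at infinity. The usual requirement is \emph{geometric boundedness}: up to uniform equivalence, some compatible metric is complete, with bounded curvature and positive injectivity radius. We recall this notion and two of its relatives in \S\ref{sec-overview}.

Groman and Varolgunes \cite{GV} call an equidimensional embedding between such manifolds \emph{complete}. They prove that it preserves truncated relative symplectic cohomology when its domain is of \emph{geometrically finite type}. Their main examples of such domains are of two kinds: completions of manifolds with contact boundary, and Lagrangian torus fibrations over complete affine bases. It is natural to ask whether these features are forced.

\begin{ques}\label{q1}
If the total space of a Lagrangian torus fibration is geometrically bounded, is its integral affine base complete?
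\end{ques}

\begin{ques}\label{q2}
Is an exact symplectic manifold of geometrically finite type convex at infinity? Is this true at least on $\bR^{2n}$?
\end{ques}

We answer both questions in the negative. The mechanism is arithmetic.

Write $T^*\bT^n=\bR^n\times\bR^n/\bZ^n$, with coordinates $(p,\theta)$ and $\omega=dp\wedge d\theta$. For an open set $U\subset\bR^n$ put $X_U=U\times\bT^n$. Given a linear subspace $E\subsetneq\bR^n$, denote by $w_E$ the orthogonal projection of $w$ to $E$, and set
\[
Q_E(r)=\min\{|w|: w\in\bZ^n\setminus\{0\},\ |w_E|\leq e^{-r}\},\qquad r\geq0.
\]
We call $E$ a \emph{Brjuno subspace} if
\begin{equation}\label{eq-brjuno}
\int_0^\infty\frac{dr}{Q_E(r)}<\infty .
\end{equation}
For a line this is the Brjuno--R\"ussmann condition of KAM theory; compare \cite{BF}. For a line in the plane it says that the slope is irrational and that its continued fraction denominators satisfy $\sum_k q_k^{-1}\log q_{k+1}<\infty$. A subspace containing a Diophantine line is Brjuno, so almost every subspace of positive dimension is.

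\begin{theorem}[The Main Theorem]\label{thm-main}
Let $U\subset\bR^n$ be open and non-empty.
\begin{enumerate}
\item Suppose that $U$ is invariant under translations by a Brjuno subspace. Then $X_U$ has a $\bT^n$-invariant compatible almost complex structure whose metric is complete, with bounded curvature and positive injectivity radius. If in addition $U$ is a half-space, then $X_U$ is of geometrically finite type.
\item Suppose that $U$ is a half-space and that a $\bT^n$-invariant metric witnesses the geometric boundedness of $X_U$. Then $\partial U$ is parallel to a Brjuno subspace.
\item Suppose that $X_U$ is geometrically bounded, or only intermittently bounded, with no assumption of invariance. Then for every open half-space $\Pi$ with rational normal, the inclusion $U\cap\Pi\to U$ induces an isomorphism on homology.
\end{enumerate}
\end{theorem}

Thus a Brjuno hyperplane cuts $T^*\bT^n$ into two disjoint complete embeddings. In dimension four we obtain a classification.

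\begin{corollary}\label{cor-four}
Let $U\subset\bR^2$ be open, connected and non-empty. Then $X_U$ is intermittently bounded if and only if $U$ is the plane, a half-plane of irrational slope, or a strip of irrational slope. The half-planes and strips of Brjuno slope are geometrically bounded.
\end{corollary}

These walls can be transplanted into Euclidean space.

\begin{theorem}\label{thm-euclid}
For every $n\geq3$ there is a symplectic form $\omega$ of geometrically finite type on $\bR^{2n}$ with the following properties.
\begin{enumerate}
\item There is a compact set which is enclosed by no closed connected hypersurface of contact type. Moreover, $\omega$ has no complete Liouville vector field.
\item The form $c\omega$ is symplectomorphic to $\omega$ for only countably many $c>0$.
\end{enumerate}
In particular, the forms $c\omega$ represent continuum many symplectomorphism classes. For $n=2$ the same holds on some contractible $4$-manifold.
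\end{theorem}

\subsection{More details on the theorems}

\subsubsection{Earlier work}
Exotic forms on $\bR^{2n}$ go back to Gromov \cite{Gr}. Geometrically bounded ones were constructed by Seidel--Smith \cite{SS}, McLean \cite{Mc} and Abouzaid--Seidel \cite{AS}. Those are all complete and convex in the sense of Eliashberg--Gromov \cite{EG}, so each is symplectomorphic to its own rescalings. By Moser stability there are only countably many Liouville manifolds of finite type. Theorem \ref{thm-euclid} shows that manifolds of geometrically finite type have moduli even when they are contractible.

Question \ref{q1} was studied by Groman \cite{G2}. Theorem 1.3 there asserts that if $U$ is convex and $X_U$ is geometrically bounded, then $U=\bR^n$. By Theorem \ref{thm-main}(1), this statement needs a correction. Its proof uses a flux distance defined by integral covectors, which is infinite for an irrational half-space. The argument does show that $U$ lies in no rational half-space, and Theorem \ref{thm-main}(3) extends this conclusion. The simplest counterexample can be checked at once.

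\begin{example}\label{ex-golden}
Let $E\subset\bR^2$ have slope $(1+\sqrt5)/2$. Let $x,y$ be orthonormal coordinates along $E$ and $E^\perp$, with conjugate coordinates $\xi,\eta$. On $\{y>0\}\times\bT^2$ consider the compatible metric
\[
y^2dx^2+y^{-2}d\xi^2+y^{-2}dy^2+y^2d\eta^2 .
\]
It is homogeneous on the universal cover, hence complete with bounded curvature. A non-zero lattice vector $w=(k,l)$ has squared length
\[
y^{-2}|w_E|^2+y^2|w_{E^\perp}|^2\geq 2|w_E||w_{E^\perp}|=\tfrac2{\sqrt5}\,|k^2+kl-l^2|\geq\tfrac2{\sqrt5}.
\]
So the injectivity radius is bounded below.
\end{example}

\subsubsection{What remains open}
We do not decide whether an irrational half-space that fails \eqref{eq-brjuno} can be geometrically bounded for a non-invariant metric. In the plane this concerns a set of slopes of Hausdorff dimension zero. We also do not obtain Theorem \ref{thm-euclid} on the standard smooth $\bR^4$.

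\subsubsection{Idea of the proof}
A unit ball of an invariant metric projects to an ellipsoid in $U$. The injectivity radius is bounded below when these ellipsoids have lattice width bounded below. Near the wall they must be thin. They can compensate by being long in the direction of $E$, but bounded curvature lets their length grow only exponentially. After $r$ steps towards the wall they have length $e^r$, and therefore thickness at least $1/Q_E(r)$. Condition \eqref{eq-brjuno} says that infinitely many steps fit in front of the wall.

For Theorem \ref{thm-euclid} we find a Liouville structure on $\bR^{2n}$ and a complete embedding of $T^*\bT^n$ into it which is proper on a half-space. We then delete a Brjuno half-space. Convexity would allow us to shrink the remaining torus fibres indefinitely. Lagrangian intersection theory prevents them from shrinking past the wall.

\subsection{Relation to mirror symmetry}
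Let $U$ be a Brjuno half-space. By Theorem \ref{thm-main}(1), the locality theorem of \cite{GV} applies to $X_U\subset T^*\bT^n$. Hence the relative symplectic cohomology of $X_U$ over a compact convex rational polytope in $U$ is the same as in $T^*\bT^n$. The mirror obtained by gluing these algebras is the proper open subset of the analytic torus lying over $U$.

The missing points of the mirror are not explained by holomorphic discs. Indeed, let $L=\{p\}\times\bT^n\subset X_U$. A Lagrangian isotopy of $L$ ending in Liouville class $q$ ends at a torus that is Hamiltonian isotopic in $T^*\bT^n$ to $\{q\}\times\bT^n$. These two tori must meet, so an isotopy inside $X_U$ has $q\in U$. Conversely, every $q\in U$ is reached by a linear isotopy. The star-shape of $L$ is therefore a half-space, although $\pi_2(X_U,L)=0$. This answers the question of \cite[\S1.5]{G2} in the negative.

\subsection{Structure of the paper}
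Section \ref{sec-overview} fixes the definitions. Section \ref{sec-walls} proves parts (1) and (2) of Theorem \ref{thm-main}. Section \ref{sec-obstruction} proves part (3) and Corollary \ref{cor-four}. Section \ref{sec-euclid} proves Theorem \ref{thm-euclid}.

\section{Overview of the boundedness conditions}\label{sec-overview}

We follow \cite{G1,GV}. Write $g_J$ for the metric of a compatible almost complex structure $J$ on $(M,\omega)$.
\begin{itemize}
\item $M$ is \emph{geometrically bounded} if some $g_J$ is uniformly equivalent to a complete metric $g$ with bounded sectional curvature and positive injectivity radius. We call $g$ a \emph{witness}.
\item $M$ is of \emph{geometrically finite type} if, for such a $J$, there is a proper function $f$, bounded below, whose critical set is compact and for which $X_f$ and $\nabla X_f$ are bounded with respect to $g_J$.
\item $M$ is \emph{intermittently bounded} if there are a complete $g_J$, a constant $c\geq1$, an exhaustion by compact sets $K_i$, and metrics $g_i$ with the following properties. The $1/c$-neighbourhoods $V_i$ of $\partial K_i$ for $g_i$ are precompact and pairwise disjoint. On $V_i$, the metric $g_i$ is $c$-equivalent to $g_J$ and has curvature bounded by $c^2$. Within distance $1/2c$ of $\partial K_i$, its injectivity radius is at least $1/2c$.
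\end{itemize}
Geometric boundedness implies intermittent boundedness.

\begin{lemma}\label{lem-charts}
Suppose that every point of $M$ is the centre of a Darboux ball of a fixed radius in which $g_J$ and $g_J^{-1}$ have uniformly bounded $C^k$-norms, for each $k$. Then $g_J$ is complete, with bounded curvature and positive injectivity radius. If $df$ is uniformly $C^1$-bounded in these charts, then $X_f$ and $\nabla X_f$ are bounded.
\end{lemma}

\begin{proof}
The curvature bound and the last claim follow from the coordinate formulas. Each chart contains a compact metric ball about its centre, with radius and volume bounded below. This gives completeness, and it gives the injectivity radius bound by \cite{CGT}.
\end{proof}

\begin{lemma}\label{lem-slow}
Let $M$ be an open, intermittently bounded manifold, $K\subset M$ a compact set and $\ell>0$. There is a compactly supported $H:M\to[0,\ell]$, equal to $\ell$ on $K$, all of whose $1$-periodic orbits are contractible.
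\end{lemma}

\begin{proof}
We may assume $K\subset K_1$. Choose compactly supported functions $\chi_i:M\to[0,1]$ equal to $1$ on $K_i$. We can arrange that $d\chi_i$ is supported within distance $1/2c$ of $\partial K_i$ and is bounded independently of $i$. Put $H=\frac{\ell}{m}(\chi_1+\dots+\chi_m)$. A non-constant $1$-periodic orbit stays in the support of one $d\chi_i$ and has length $O(\ell/m)$. For large $m$ it is shorter than the injectivity radius of $g_i$.
\end{proof}

\section{Brjuno walls}\label{sec-walls}

Let $U\neq\bR^n$ be invariant under a subspace $E$. Write $p=(x,y)$ and $\theta=(\xi,\eta)$ according to the splitting $\bR^n=E\oplus E^\perp$, so that $U=E\times\Omega$. For positive functions $a,b$ on $U$, the metric
\begin{equation}\label{eq-metric}
b^{-2}|dx|^2+b^2|d\xi|^2+a^{-2}|dy|^2+a^2|d\eta|^2
\end{equation}
comes from an invariant compatible almost complex structure. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants independent of the point.

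\subsection{Proof of Theorem \ref{thm-main}(1)}\label{ss-construction}
The case $U=\bR^n$ is trivial. Assume that $E$ is Brjuno. We build a slowly varying metric in the spirit of \cite[\S1.4]{Ho}.

Let $\tau(r)=1/Q_E(r)$ for $r\geq0$ and $\tau(r)=1$ for $r<0$. This function is non-increasing. Put
\[
A(r)=e^{-r}+\int_\bR\frac{\tau(r-t)}{\cosh t}\,dt,\qquad Y(r)=\int_r^\infty A(t)\,dt .
\]
By \eqref{eq-brjuno}, $Y$ is finite, and it is a decreasing diffeomorphism $\bR\to(0,\infty)$. Each derivative of $1/\cosh$ is bounded by a multiple of $1/\cosh$. Hence
\begin{equation}\label{eq-profile}
A\geq\tau,\qquad |A^{(k)}|\lesssim A,\qquad A\lesssim Y .
\end{equation}
On every half-line $r\leq r_0$ we also have $A\asymp Y\asymp e^{-r}$.

Let $\delta$ be a regularized distance on $\Omega$ \cite[Chapter VI, \S2]{St}. Thus $\delta\asymp\operatorname{dist}(\cdot,\partial\Omega)$ and $|\partial^k\delta|\lesssim\delta^{1-k}$. Define functions on $U$ by
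\[
r=Y^{-1}(\delta),\qquad a_0=A(r),\qquad b_0=e^r,
\]
and
\begin{equation}\label{eq-ab}
F=1+|p|^2+b_0^2,\qquad \frac1a=F^{-1/4}+\frac1{a_0},\qquad b=F^{1/4}+b_0 .
\end{equation}

\begin{lemma}\label{lem-thick}
At every point of $U$, and for every $w\in\bZ^n\setminus\{0\}$,
\[
\max\big(b|w_E|,\ a|w_{E^\perp}|\big)\geq 1/4 .
\]
\end{lemma}

\begin{proof}
We have $b\geq\max(1,e^r)$. So we may assume $|w_E|\leq\min(1/2,e^{-r})$, in which case $|w_{E^\perp}|\geq|w|/2$. By the definition of $Q_E$ we have $\tau(r)|w|\geq1$. Finally, $a\geq\frac12\min(1,a_0)\geq\frac12\tau(r)$.
\end{proof}

At a point $(x,\xi,y,\eta)$, freeze the values of $a$ and $b$ and consider the symplectic map
\[
(x',\xi',y',\eta')\longmapsto(x+bx',\ \xi+\xi'/b,\ y+ay',\ \eta+\eta'/a).
\]
We call its restriction to the ball of radius $\epsilon$ a \emph{box}. For a small fixed $\epsilon$, boxes lie in $X_U$ because $a\leq a_0\lesssim\delta$, and they are embedded by Lemma \ref{lem-thick}.

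Call a positive function \emph{moderate} if the derivatives of its logarithm of each order $k\geq1$ are uniformly bounded in all boxes. Sums, products and real powers of moderate functions are moderate.

\begin{lemma}\label{lem-moderate}
For small $\epsilon$, the functions $F$, $a$ and $b$ are moderate.
\end{lemma}

\begin{proof}
Fix a box, and let a bar denote the value at its centre. For small $\epsilon$ we have $\delta\asymp\bar\delta$ on the box. The derivatives of $\delta/\bar a_0$ of order $k\geq1$ are then $\lesssim\bar a^k\bar\delta^{1-k}/\bar a_0\lesssim1$.

Since $dr/d\delta=-1/A(r)$, the bounds \eqref{eq-profile} give $|d^kr/d\delta^k|\lesssim A(r)^{-k}$. They also give $A(r)\asymp\bar a_0$ as long as $|r-\bar r|\leq1$. It follows that, for small $\epsilon$, we have $|r-\bar r|\leq1$ on the box and all derivatives of $r$ are bounded there. Thus $a_0$ and $b_0$ are moderate.

As $\bar a,\bar b\leq2\bar F^{1/2}$, the quadratic polynomial $|p|^2/\bar F$ has bounded coefficients in the box. Hence $F/\bar F$ has bounded derivatives. It equals $1$ at the centre, so it is at least $1/2$ for small $\epsilon$. This shows that $F$ is moderate. The claim for $a$ and $b$ follows from \eqref{eq-ab}.
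\end{proof}

Lemma \ref{lem-charts} now applies to the metric \eqref{eq-metric} and to the proper function $f=\log F$.

If $U$ is a half-space, take $E$ parallel to $\partial U$, and let $\delta$ be the distance to $\partial U$. Then $F=1+|x|^2+(\delta+\delta_0)^2+e^{2r}$ for a constant $\delta_0$. At a critical point we have $x=0$ and
\[
\delta+\delta_0=e^{2r}/A(r).
\]
The right side tends to $\infty$ as $\delta\to0$, and to $0$ as $\delta\to\infty$. So the critical set is compact.\qed

\subsection{Proof of Theorem \ref{thm-main}(2)}
Let $g$ be an invariant witness, let $\nu$ be the outer unit normal of $U$, and let $E=\nu^\perp$. Fix $p_0\in U$. For $v\in\bR^n$ put $f_v=\langle v,p-p_0\rangle$. Its Hamiltonian vector field is the Killing field $K_v=v\cdot\partial_\theta$, and $|df_v|_g\asymp|K_v|_g$. Let $h_j(v)$ be the maximum of $f_v$ on the closed $j$-neighbourhood of $\{p_0\}\times\bT^n$.

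A Killing field restricts to a Jacobi field along every geodesic. Since the curvature is bounded, it grows at most exponentially. So for some $C$,
\begin{equation}\label{eq-exp}
|h_j(v)-h_j(v')|\leq e^{C(j+1)}|v-v'| .
\end{equation}
For $w\in\bZ^n\setminus\{0\}$, each orbit of $K_w$ is a non-contractible loop of period one and constant speed. Hence $|K_w|_g$ is everywhere at least the injectivity radius. Following the unit gradient of $f_w$ for time one gives
\begin{equation}\label{eq-lin}
h_{j+1}(w)-h_j(w)\geq c,
\end{equation}
where $c>0$ is independent of $j$ and $w$.

Choose $C'>0$ with $2e^{C(j+2)-C'(j+1)}\leq c/2$ for all $j\geq0$. Let $w$ realize $Q_E(C'(j+1))$, and choose its sign so that $w=t\nu+w_E$ with $0\leq t\leq|w|$. By \eqref{eq-exp} and \eqref{eq-lin}, we have $t\,(h_{j+1}(\nu)-h_j(\nu))\geq c/2$. Therefore
\[
h_{j+1}(\nu)-h_j(\nu)\geq\frac{c}{2\,Q_E(C'(j+1))}.
\]
The function $f_\nu$ is bounded above on $U$, so the right side is summable in $j$. As $Q_E$ is monotone, this is \eqref{eq-brjuno}.\qed

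\subsection{Walls of arbitrary irrational slope}

\begin{proposition}\label{prop-shells}
If $U$ is invariant under $E$ and $E^\perp\cap\bZ^n=\{0\}$, then $X_U$ is intermittently bounded.
\end{proposition}

\begin{proof}
The hypothesis says that $Q_E(r)\to\infty$. Exhaust $\Omega$ by compact domains $\Omega_i$, each contained in the interior of the next. Choose $0<a_i\leq1$ so that the closed $a_i$-neighbourhoods of the $\partial\Omega_i$ are disjoint subsets of $\Omega$. Choose $b_i=e^{r_i}\geq1$ with $a_iQ_E(r_i)\geq1$.

Let $g_i$ be the flat metric \eqref{eq-metric} with $a=a_i$ and $b=b_i$. As in Lemma \ref{lem-thick}, every non-zero lattice vector has $g_i$-length at least $1/4$. Put $K_i=\{|x|\leq R_i\}\times\Omega_i\times\bT^n$. If $R_i$ increases fast enough, the closed unit neighbourhoods of the $\partial K_i$, taken with respect to $g_i$, are disjoint and locally finite. Choose a compatible metric equal to $g_i$ on the $i$-th of them. It is complete, because a divergent path crosses infinitely many of these neighbourhoods.
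\end{proof}

\section{Rational half-spaces}\label{sec-obstruction}

Fix $w\in\bZ^n\setminus\{0\}$ and put $f(p)=\langle w,p\rangle$. For a function $u$ and numbers $c<c'$, abbreviate
\[
H_*^{c,c'}(u)=H_*\big(\{u<c'\},\{u<c\}\big).
\]
The next lemma is a sandwich argument of the kind used in \cite{BPS}. We carry it out with Chaperon's broken trajectories \cite{Cha}.

\begin{lemma}\label{lem-sandwich}
Let $H$ be a compactly supported Hamiltonian on $T^*\bT^n$ without non-contractible $1$-periodic orbits. Suppose that $h_-(p)\leq H(p,\theta)\leq h_+(p)$ for smooth functions $h_\pm$. Then for all $c<c'$, the map
\[
H_*^{c,c'}(f-h_-)\longrightarrow H_*^{c,c'}(f-h_+)
\]
induced by inclusion is zero.
\end{lemma}

\begin{proof}
For small $t$, the time $t$ flow $(p,\theta)\mapsto(P,\Theta)$ of $H$ has a compactly supported generating function $S_t(P,\theta)$. It satisfies
\[
\Theta=\theta+\partial_PS_t,\qquad p=P+\partial_\theta S_t,\qquad \partial_tS_t=H(P,\Theta),\qquad S_0=0 .
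\]
Take $N$ large and put $S=S_{1/N}$. The last two equations give
\begin{equation}\label{eq-S}
h_-(P)/N\leq S(P,\theta)\leq h_+(P)/N .
\end{equation}
Consider $P_1,\dots,P_N\in\bR^n$ and $\theta_1,\dots,\theta_N\in\bR^n$, the latter modulo simultaneous translation by $\bZ^n$. Set $\theta_{N+1}=\theta_1+w$ and $v_i=\theta_{i+1}-\theta_i$. Define
\[
\cA=\sum_{i=1}^N\big(\langle P_i,v_i\rangle-S(P_i,\theta_i)\big).
\]
Critical points of $\cA$ are $1$-periodic orbits in the class $w$, so there are none.

In fact $|\nabla\cA|$ is bounded away from zero. Where $|\nabla\cA|\leq1$, all the $v_i$ and all the differences $P_i-P_{i-1}$ are bounded. If in addition $P_N$ is large, then $S$ vanishes near every $(P_i,\theta_i)$, and $\sum_i\partial_{P_i}\cA=w\neq0$. Otherwise we are in a compact set. Hence the vector field $\nabla\cA/|\nabla\cA|^2$ is complete, and $H_*^{c,c'}(\cA)=0$.

Define $\cA_\pm$ like $\cA$, with $h_\pm/N$ in place of $S$. By \eqref{eq-S} we have $\cA_+\leq\cA\leq\cA_-$. So the map $H_*^{c,c'}(\cA_-)\to H_*^{c,c'}(\cA_+)$ is zero.

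It remains to compute this map. Use as coordinates $\theta_1\in\bT^n$, $p=P_N$, and $\pi_i=P_i-p$ and $v_i$ for $i<N$. Then
\[
\cA_\pm=f(p)+\sum_{i<N}\langle\pi_i,v_i\rangle-\frac1N\sum_{i=1}^N h_\pm(P_i).
\]
On $\{\pi\neq0\}$ these functions are affine and non-constant in $v$. Their sublevel pairs therefore have no homology there. Now apply the Gysin sequence of the cooriented submanifold $\{\pi=0\}$, which has codimension $d=n(N-1)$. It gives
\[
H_{*+d}^{c,c'}(\cA_\pm)\cong H_*^{c,c'}\big(\cA_\pm|_{\pi=0}\big)\cong H_*(\bT^n)\otimes H_*^{c,c'}(f-h_\pm).
\]
These isomorphisms are natural for inclusions of open sets, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(3)]
We show that $H_*^{c,c'}(f|_U)=0$ for all $c<c'$. Letting $c'\to\infty$ then proves the claim for $\Pi=\{f<c\}$.

Let $z$ be a relative cycle, with compact support $C\subset U$. Fix $\ell>c'-c$. Choose $h_-:\bR^n\to[0,\ell]$, compactly supported in $U$ and equal to $\ell$ on $C$. Apply Lemma \ref{lem-slow} to $\operatorname{supp}h_-\times\bT^n$, and extend the resulting $H$ by zero to $T^*\bT^n$. Choose $h_+:\bR^n\to[0,\ell]$, compactly supported in $U$, with $h_+\geq H$.

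The cycle $z$ defines a class in $H_*^{c-\ell,c'-\ell}(f-h_-)$. By Lemma \ref{lem-sandwich}, it vanishes in $H_*^{c-\ell,c'-\ell}(f-h_+)$. Since $h_+\leq\ell$, $h_+=0$ outside $U$, and $c'-\ell<c$, we have
\begin{align*}
\{f-h_+<c'-\ell\}&\subset O:=(U\cap\{f<c'\})\cup\{f<c\},\\
\{f-h_+<c-\ell\}&\subset\{f<c\}.
\end{align*}
So $z$ vanishes in $H_*(O,\{f<c\})$. By excision, this group is $H_*^{c,c'}(f|_U)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-four}]
The existence statements follow from Proposition \ref{prop-shells} and Theorem \ref{thm-main}(1).

Conversely, let $X_U$ be intermittently bounded. We first show that $U$ is convex. Suppose that a point $z\notin U$ lies between two points of $U$. As $U$ is open, some line of rational slope through $z$ contains points $q,q'\in U$ on opposite sides of $z$. By Theorem \ref{thm-main}(3), each side of this line meets $U$ in a connected set. Joining $q$ to $q'$ on both sides gives a loop in $U$ that winds once around $z$. But by the same theorem, $H_1(U)$ is generated by loops on one side of the line, and these do not wind around $z$. Hence $U$ is convex.

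Next, $U$ meets every rational half-plane. So no non-zero rational linear function is bounded above on $U$. The linear functions that are bounded above on $U$ form a convex cone. This cone therefore has empty interior, and it is contained in an irrational line. Thus $U$ is the plane, an irrational half-plane or an irrational strip.
\end{proof}

\section{Non-convex symplectic structures on Euclidean space}\label{sec-euclid}

\subsection{A properly embedded half of $T^*\bT^n$}
We need a contractible Liouville domain whose boundary contains a toric layer that turns through more than half a revolution. Related phenomena are the exact tori in McDuff domains found in \cite{CLMM}, and the fillable half Giroux torsion of \cite{CM}. We give a direct construction from the trefoil. All angles lie in $\bR/\bZ$.

\begin{lemma}\label{lem-trefoil}
There are a contact form $\alpha$ on $S^3$, a trefoil $K$, and a fibration $\vartheta:S^3\setminus K\to\bR/\bZ$ with $d\vartheta$ positive on the Reeb field, such that the following holds. The knot $K$ has a tubular neighbourhood $N$, with longitude $\psi$ and polar coordinates $(\sqrt\rho,\phi)$, $0\leq\rho\leq3$, on which
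\[
\alpha=h\big((1-\rho)\,d\psi+\rho\,d\phi\big),\qquad h>0 .
\]
Near $K$ we have $h=1$ and $\vartheta=\phi$.
\end{lemma}

\begin{proof}
The open book of $z_1^2+z_2^3$ supports the standard contact structure. Its binding $K$ is a transverse right-handed trefoil with self-linking number $1$. The Thurston--Winkelnkemper normal form \cite{Ge} provides $\alpha$ and $\vartheta$, together with the required coordinates for small $\rho$. We must enlarge the range of $\rho$.

Take a Legendrian right-handed trefoil with Thurston--Bennequin number $1$ and rotation number $0$. It has a neighbourhood modelled on that of the zero section in $(J^1S^1,\,dz-v\,d\psi)$. Scaling $(z,v)$ moves any compact subset of $J^1S^1$ into this neighbourhood.

On $\{v<0\}$ the contact structure is the kernel of $d\psi-dz/v$. The differential of this form is an area form of infinite area on the half-plane, which is therefore symplectomorphic to $\bR^2$. After adding a function of $(z,v)$ to $\psi$, the contact form becomes $d\psi+\rho\,d\phi'$, with $0\leq\rho<\infty$.

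The core $\{\rho=0\}$ is a transverse push-off of the Legendrian trefoil, so it has self-linking number $1$. The other $\psi$-circles follow the contact framing, so each links the core once. Hence $\phi=\phi'+\psi$ defines the Seifert framing, and the form is $(1-\rho)\,d\psi+\rho\,d\phi$.

Transverse torus knots are classified by knot type and self-linking number \cite{EH}. So the core is transversely isotopic to $K$. Both coordinate systems induce the Seifert framing. By the contact neighbourhood and isotopy extension theorems \cite{Ge}, a contactomorphism of $S^3$ matches them near $K$.
\end{proof}

Say that a point of a Liouville manifold \emph{escapes} if its forward Liouville trajectory leaves every compact set.

\begin{proposition}\label{prop-W}
For every $n\geq2$ there are a contractible Liouville manifold $(W^{2n},\lambda)$ of finite type, an embedding $\iota:T^*\bT^n\to W$ with $\iota^*\lambda=p\,d\theta$, and a closed linear half-space $\Pi\subset\bR^n$ such that every point of $\iota((\Pi\setminus\{0\})\times\bT^n)$ escapes. For $n\geq3$, $W$ is diffeomorphic to $\bR^{2n}$.
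\end{proposition}

\begin{proof}
We begin with $n=2$. Write $\phi=\vartheta+k$ on $N\setminus K$, where $k$ is a smooth real function on $S^3$ that vanishes near $K$. Let $Y=S^3\setminus\{\rho<\rho_0\}$, where $\rho_0<1$ is so small that $h=1$ and $k=0$ for $\rho\leq2\rho_0$. On $Y\times(0,\infty)$ consider the Liouville form
\[
\lambda=t\alpha-d\big(\vartheta+\sigma(t)k\big).
\]
Here $\sigma=0$ near a small number $t_0>0$, and $\sigma=1$ for $t\geq2t_0$. Let $Z$ be the Liouville field. Where $\sigma$ is constant, evaluating $\iota_Zd\lambda=\lambda$ on the Reeb field $R_\alpha$ gives
\[
dt(Z)=t-(d\vartheta+\sigma\,dk)(R_\alpha).
\]
This is negative at $t=t_0$ if $t_0$ is small, and positive at $t=t_1$ if $t_1$ is large.

Over $N\cap Y$ put $(u,\mu)=th\cdot(1-\rho,\rho)$. Wherever $t\geq2t_0$ or $\rho\leq2\rho_0$, we have
\begin{equation}\label{eq-toric}
\lambda=u\,d\psi+(\mu-1)\,d\phi,\qquad Z=u\,\partial_u+(\mu-1)\,\partial_\mu .
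\end{equation}
Since $\rho=\mu/(u+\mu)$, we get $d\rho(Z)=-u/(u+\mu)^2<0$ along $\rho=\rho_0$. Thus $V=Y\times[t_0,t_1]$ is a Liouville domain with corners.

Take $t_0$ so small that \eqref{eq-toric} holds wherever $u+\mu\geq1/2$. Take $t_1$ so large that the torus $(u,\mu)=(0,1)$ is interior to $V$. Near this torus, the coordinates $p=(u,\mu-1)$ and $\theta=(\psi,\phi)$ identify $\lambda$ with $p\,d\theta$. Let
\[
\Pi=\{2p_1+p_2\geq0\}=\{2u+\mu\geq1\}.
\]
On $\Pi\cap\{\mu\geq0\}$ we have $u+\mu\geq(1+\mu)/2$. Hence $u+\mu\geq1/2$ and $\rho<2$ there. So a ray in $\Pi$ from $p=0$ stays in the region where \eqref{eq-toric} holds until it leaves $V$. It does leave $V$, through $\rho=\rho_0$ or through $t=t_1$.

Round the corners, and attach a Weinstein $2$-handle \cite{CE} along a Legendrian knot in the face $t=t_0$ that is homotopic to a meridian of $K$. The rays just described miss this face, so they still escape. The knot exterior $Y$ is a homology circle whose fundamental group is normally generated by the meridian. So the resulting domain $W_2$ is contractible. It has a smooth handle decomposition with indices at most $2$. The Liouville flow extends our chart near $p=0$ to an embedding $\iota$ of $T^*\bT^2$ into the completion.

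Given the domain $W_n$, choose a point $z\in\partial W_n$ outside $\iota(\Pi\times\bT^n)$, for example on the last handle. Form $W_n\times D^*S^1$, with the product embedding and the half-space $\Pi\times\bR$. The trajectories over $(\Pi\times\bR)\setminus\{0\}$ cross the boundary in a compact set. This set misses the isotropic circle $\{z\}\times S^1$. Attach a thin Weinstein $2$-handle along the circle to obtain $W_{n+1}$. This domain is contractible and has handles of index at most $n+1$.

For $n\geq3$ the dual handles of $W_n$ have index at least $3$, so $\partial W_n$ is simply connected. By the $h$-cobordism theorem, $W_n$ is a ball. Let $W$ be the completion of $W_n$.
\end{proof}

Escaping is an open condition. We can therefore choose a unit vector $\beta$ with $\beta^\perp$ Brjuno, and a small $\kappa>0$, such that all points with $p\neq0$ over the cone
\[
\Sigma=\{\langle\beta,p\rangle\leq5\kappa|p|\}
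\]
escape. By compactness of the set of directions, $\iota$ is proper on $\Sigma\times\bT^n$. Put $y=\langle\beta,p\rangle-1$ and
\[
X=W\setminus\iota(\{y\leq0\}\times\bT^n),\qquad\omega=d\lambda|_X .
\]
Outside a compact set, the half-space $\{y\leq1\}$ lies in $\Sigma$, so $\iota$ is proper over it. Hence $X$ is open. Stretching the interval $0<y\leq1$ over $-\infty<y\leq1$ shows that $X$ is diffeomorphic to $W$.

\subsection{Geometrically finite type}

\begin{proposition}\label{prop-finite}
$(X,\omega)$ is of geometrically finite type.
\end{proposition}

\begin{proof}
The set $S=\{|p|\geq1,\ y\leq4\kappa|p|\}$ lies in $\Sigma$ outside a compact set. Choose a compatible metric $g_\infty$ and a positive function $R$ on $W$. We require that, outside a compact set, the time $t$ Liouville flow multiplies both by $e^t$. We also require that over $S$
\[
g_\infty=|p|^{-1}|dp|^2+|p|\,|d\theta|^2,\qquad R=|p| .
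\]
These requirements are consistent, since $\iota$ is proper over $\Sigma$ and intertwines the Liouville flows. By scaling, $g_\infty$ and $\log R$ satisfy the hypotheses of Lemma \ref{lem-charts}.

Let $a_0,b_0$ be the functions of \S\ref{ss-construction} for $E=\beta^\perp$ and $\delta=y$. Let $\chi$ be a cutoff function of $y/|p|$, equal to $1$ for $y\leq\kappa|p|$ and to $0$ for $y\geq2\kappa|p|$. Extend it by zero to $X$. Replace \eqref{eq-ab} by
\begin{equation}\label{eq-ab2}
F=R^2+\chi b_0^2,\qquad\frac1a=F^{-1/4}+\frac\chi{a_0},\qquad b=F^{1/4}+\chi b_0 .
\end{equation}
Use the metric \eqref{eq-metric} over $S\cap\{y>0\}$, and $g_\infty$ elsewhere. The two agree where $\chi=0$.

Consider a box centred at a point with $0<y\leq3\kappa|p|$. Note that $|p|>1$ whenever $y>0$. If $\chi=1$ on the box, then the proofs of Lemmas \ref{lem-thick} and \ref{lem-moderate} apply unchanged. For small $\epsilon$, this covers all centres with $y\leq\kappa/2$.

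For any other such box, we have $b_0\lesssim1$ and $a,b\lesssim|p|^{1/2}$ at the centre. So $y/|p|$ varies by $O(\epsilon)$ on the box, and $\chi$ has bounded derivatives there. As $\chi\not\equiv1$ on the box, we get $a_0\asymp y\asymp|p|$, and the box lies over $S\cap\{y>0\}$. In each formula of \eqref{eq-ab2}, the term containing $\chi$ and its derivatives are then bounded by multiples of the other term. So $F$, $a$ and $b$ are again moderate. Moreover $a\asymp b\asymp|p|^{1/2}$, so the box is embedded for small $\epsilon$.

All remaining points of $X$ lie at a definite $g_\infty$-distance from the support of $\chi$. Lemma \ref{lem-charts} therefore applies on all of $X$, with the proper function $f=\log F$.

Finally we locate the critical points of $F$. Outside the support of $\chi$, there are none where $R$ is large. Over $S$ there are three cases.
\begin{itemize}
\item For $y\geq1$, the Euclidean gradient of $\chi b_0^2$ is bounded. So there are none with $|p|$ large.
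\item For $y\leq1$ and $|p|$ large, we have $\partial_xF=2x\neq0$.
\item For $|p|$ bounded and $y\to0$, we have $\partial_yF\to-\infty$.
\end{itemize}
Hence the critical set is compact.
\end{proof}

\subsection{Proof of Theorem \ref{thm-euclid}}
Let $j_q:\bT^n\to W$ be the embedding $\theta\mapsto\iota(q,\theta)$, and let $L_q$ be its image.

\begin{lemma}\label{lem-nondisp}
No $L_q$ can be displaced from itself by a compactly supported Hamiltonian isotopy of $W$.
\end{lemma}

\begin{proof}
We use Chekanov's theorem \cite{Che2}. For any geometrically bounded $J$, the displacement energy of a closed Lagrangian is at least the smallest area of a non-constant $J$-holomorphic sphere, or disc with boundary on it.

There are no spheres, since $W$ is exact. Given $D>0$, choose $J$ standard on $\iota(\{|p-q|\leq D\}\times\bT^n)$ and conical at infinity. This neighbourhood retracts to $L_q$, so a non-constant disc must leave it. By the monotonicity lemma, its area is at least a fixed multiple of $D$ when $D$ is large. Let $D\to\infty$.
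\end{proof}

Let $\cL$ be the space of Lagrangian embeddings $\bT^n\to X$, with the $C^\infty$ topology. It is separable. For $j\in\cL$, write $[j]=[j^*\lambda]\in H^1(\bT^n;\bR)=\bR^n$. Since $H^1(X;\bR)=0$, this class does not depend on the choice of primitive.

For $[j]\neq0$ define the \emph{shrinking factor} $m(j)\in[1,\infty]$ as follows. Consider smooth paths in $\cL$ that start at $j$ and whose classes stay on the ray $\bR_{>0}[j]$. Then $m(j)$ is the supremum of the numbers $s$ such that one of these paths ends in the class $[j]/s$. It is a symplectic invariant.

\begin{lemma}\label{lem-shrink}
If $\langle\beta,q\rangle>1$, then $m(j)=\langle\beta,[j]\rangle$ for all $j$ in a neighbourhood of $j_q$ in $\cL$.
\end{lemma}

\begin{proof}
An embedding $j$ near $j_q$ parametrizes the graph of a closed $1$-form. It is joined to $j_{[j]}$ by a path of constant class in $\cL$. So we may assume $j=j_q$. The path $j_{q/s}$ shows that $m(j_q)\geq\langle\beta,q\rangle$.

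Conversely, let $j^t$, $0\leq t\leq1$, be a path in $\cL$ with $j^0=j_q$ and $[j^t]=e^{\sigma(t)}q$. Put $q'=e^{\sigma(1)}q$, and let $\Phi$ be the Liouville flow of $W$. The path $\Phi^{\sigma(1)-\sigma(t)}\circ j^t$ joins $j_{q'}$ to $j^1$ in $W$, and it has constant class $q'$. The images of its ends are therefore Hamiltonian isotopic in $W$. By Lemma \ref{lem-nondisp}, $L_{q'}$ meets the image of $j^1$, which lies in $X$. Hence $\langle\beta,q'\rangle>1$, that is, $e^{-\sigma(1)}<\langle\beta,q\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-euclid}]
By Propositions \ref{prop-W} and \ref{prop-finite}, it remains to prove (1) and (2) for $(X,\omega)$.

(1) Fix $q$ with $\langle\beta,q\rangle>1$. The backward flow of a complete Liouville field on $X$ would give $m(j_q)=\infty$. This contradicts Lemma \ref{lem-shrink}.

Let $K_0\subset X$ be a compact set containing $L_q$, together with $2$-chains that bound a basis of $H_1(L_q)$. Suppose that $K_0$ lies in the interior of a compact domain $K$, and that $\partial K$ is connected and carries a contact form $\alpha$ with $d\alpha=\omega|_{\partial K}$. Since $\alpha-\lambda|_{\partial K}$ is closed and $\omega^{n-1}$ is exact,
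\[
\int_{\partial K}\alpha\wedge\omega^{n-1}=\int_K\omega^n>0 .
\]
So the boundary is convex. It has an inner collar $[1-\epsilon,1]\times\partial K$, disjoint from $K_0$, on which $\omega=d(r\alpha)$.

Let $\gamma(r)$ be non-increasing, equal to $1$ near $1-\epsilon$ and to $0$ near $1$. For $t\geq0$ define
\[
\omega_t=\begin{cases}e^{-t}\omega&\text{on $K$ minus the collar},\\ d\big(re^{-t\gamma(r)}\alpha\big)&\text{on the collar},\\ \omega&\text{outside }K.\end{cases}
\]
These forms are symplectic, because $re^{-t\gamma(r)}$ has positive derivative in $r$. By Poincar\'e duality, $H^2_c(X;\bR)=0$. Moser's argument then gives a compactly supported isotopy $\Psi_t$ with $\Psi_t^*\omega=\omega_t$. Computing periods as areas of chains in $K_0$, we find $[\Psi_t\circ j_q]=e^{-t}q$. Again $m(j_q)=\infty$, a contradiction.

(2) We use the germ of $m$ near a torus, in the manner of Chekanov's versal deformations \cite{Che1}. Replacing $\omega$ by $c\omega$ multiplies all classes $[j]$ by $c$ and leaves $m$ unchanged. Suppose that $(X,c\omega)$ is symplectomorphic to $(X,\omega)$. By Lemma \ref{lem-shrink}, there is then a non-empty open set $O_c\subset\cL$ on which $m$ is finite and
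\[
\langle\beta,[j]\rangle=c\,m(j).
\]
The sets $O_c$ for different $c$ are disjoint. Since $\cL$ is separable, only countably many values of $c$ occur. These values form a subgroup of $\bR_{>0}$, and distinct cosets give non-symplectomorphic forms.
\end{proof}

\end{document}
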